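# Fractional revivals and infinite-order Peregrine solitons in nonlinear pulse compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the focusing nonlinear Schrödinger equation, a hyperbolic secant pulse of large soliton number $N$ first compresses into a Peregrine soliton of $3\sqrt2$ times the input amplitude. We prove that for half-integer $N$ the same pulse later reaches amplitudes of order $N$, and we find all fixed fractions of the soliton period at which it does so. They are the fractions $p/q$ with $p$ and $q$ both odd. At each of them the peak lies asymptotically between $N/(250q)$ and $N/q$, and its shape is the Peregrine soliton of infinite order. The upper value is attained for $q=1$ and $q=3$. After one full period the peak takes all of the energy and no pedestal remains.

---

The focusing nonlinear Schrödinger equation (NLSE) describes how light and water waves concentrate into extreme events. Its simplest model of such an event is the Peregrine soliton [1,2]. Bertola and Tovbis showed that this structure regularizes a generic gradient catastrophe in the semi-classical limit, with a peak three times the local background [3]. Tikan *et al.* then observed it in higher-order soliton compression in optical fiber [4]. For a sech input, the compressed amplitude tends to $3\sqrt2$ as the soliton number $N$ grows. The peak sits on a broad pedestal, which those authors suggested is unavoidable in this setting.

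These results, like the rigorous large-$N$ analyses of the sech pulse [5,6], concern a fraction $O(1/N)$ of the soliton period. Much stronger focusing is known for other initial conditions. Peregrine solitons of increasing order converge to a rogue wave of infinite order [7], which Suleimanov had proposed as the regularization of Talanov's collapse [8]. It is also the limit of multisolitons whose phases are synchronized by construction [9,10]. Their height is the sum of the soliton amplitudes [11], a sum that has also served to estimate the largest wave emerging from a sech pulse [12]. The work closest to ours is that of Buckingham, Jenkins and Miller [13]. They obtain the infinite-order wave from reflectionless approximations of semicircular pulses and argue that such focusing is not generic. The sech pulse is their example of ordinary Peregrine behavior.

Here we show that the exact sech pulse, radiation included, forms the infinite-order wave at a dense set of distances, and we determine that set. The attainable amplitude rises from $3\sqrt2$ to $N$. The results are analytical, with full proofs in the Supplementary Information.

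In the normalization of Ref. [4], the problem is
$$
i\psi_\xi+\frac1{2N}\psi_{\tau\tau}+N|\psi|^2\psi=0,\qquad \psi(\tau,0)=\operatorname{sech}\tau. \tag{1}
$$
A fiber length of $s$ soliton periods, $z=s\pi L_{\rm D}/2$, corresponds to $\xi_s=\pi Ns/2$.

The infinite-order Peregrine soliton $\Psi(X,T)$ is defined by a Riemann–Hilbert problem. The matrix $\mathcal M(\chi)$ is analytic off the unit circle, tends to $I$ at infinity, and satisfies
$$
\mathcal M_{\rm out}=\mathcal M_{\rm in}\,e^{-i\Theta\sigma_3}e^{-2i\sigma_1/\chi}e^{i\Theta\sigma_3},\qquad \Theta=\chi X+\chi^2T, \tag{2}
$$
where $\sigma_1,\sigma_3$ are Pauli matrices. Then $\Psi=2i\lim_{\chi\to\infty}\chi\mathcal M_{12}$. The solution $\mathcal M$ exists, has unit determinant and is bounded for bounded $(X,T)$ [7]. Moreover $\Psi(0,0)=4$ [7] and $\int|\Psi|^2dX=8$ [14].

**Theorem 1.** *Fix $s>0$ and let $N\to\infty$ through the half-integers $3/2,5/2,\dots$*

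*(a) If $s$ is not a ratio of two odd integers, then $\max_\tau|\psi(\tau,\xi_s)|=o(N)$.*

*(b) If $s=p/q$ in lowest terms with $p$ and $q$ odd, then*
$$
\frac1{250\,q}\le\liminf\frac{|\psi(0,\xi_s)|}{N}\le\limsup\frac{\max_\tau|\psi(\tau,\xi_s)|}{N}\le\frac1q .
$$

*(c) In case (b), if $q=3$ then $|\psi(0,\xi_s)|/N\to1/3$. If $q=1$ then $|\psi(0,\xi_s)|\ge N-0.82/N$ for every half-integer $N$, while $|\psi|\le N+0.32/N$ at all $\tau$ and $\xi$.*

**Theorem 2.** *In case (b), put $\psi_0=\psi(0,\xi_s)$. Uniformly for bounded $X$ and $T$,*
$$
\psi(\tau,\xi)=\frac{\psi_0}{4}\,\Psi(X,T)+O(1),\qquad X=\frac{N|\psi_0|}{4}\,\tau,\quad T=\frac{N|\psi_0|^2}{16}(\xi-\xi_s).
$$

Every one of these peaks thus has the same shape, and a width of order $N^{-2}$. Since $\int|\Psi|^2dX=8$, the peak and its side lobes carry the fraction $|\psi_0|/N+o(1)$ of the pulse energy. For $q=1$, any window about $\tau=0$ of width much larger than $N^{-2}$ contains all but $o(1)$ of the energy, so the pedestal disappears. Part (c) also applies at moderate $N$. For $N=6.5$ it gives a peak power gain above 40, whereas the limiting gain at the first compression is 18.

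The mechanism is a nonlinear counterpart of fractional revivals and the Talbot effect [15]. For $N=n+\frac12$ the pulse contains solitons with eigenvalues $il$, $l=1,\dots,n$ [16]. Up to a common sign, their phase factors at $\tau=0$ are
$$
e^{i\pi(1-s)l^2}. \tag{3}
$$
At the input they alternate in sign, so the soliton amplitudes nearly cancel. At $s=1$ they all agree. For $s=p/q$ with $p$ odd they have period $q$. If $q$ is even the solitons cancel in pairs, and if $q$ is odd one soliton per period is left over. The main difficulty is to show that this excess survives the truncation of the sequence at $l=n$.

The value of $N$ matters. For any real $N\ge1$ and any $s=p/q$ in lowest terms, we also prove
$$
|\psi(\tau,\xi_s)|\le2q+1+\sqrt{\frac{8q}{|1+e^{-2\pi ipN-2q|\tau|}|}}. \tag{4}
$$
For integer $N$ the amplitude therefore stays bounded at each rational fraction of the period. This explains why the effect does not appear there for exact $N$-solitons.

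In summary, the Peregrine soliton is the first and weakest of the universal peaks produced in soliton compression. The factor $3\sqrt2$ and the pedestal belong to the first compression and are not limits imposed by the NLSE. Two restrictions should be stated. For $q\ge5$ we determine the height only up to an absolute factor, and the constant 250 is not optimized. Also, the results concern the ideal NLSE. By Eq. (4), a peak of order $N$ requires $pN$ to lie within $O(N^{-2})$ of a half-integer, and we make no claim about loss, third-order dispersion or Raman scattering.

---

## Supplementary Information

Put $u(x,t)=N\psi(x,Nt)$, so that $iu_t+\frac12u_{xx}+|u|^2u=0$ and $t=\pi s/2$. Since $u$ is even, we take $x\ge0$ for pointwise bounds. Constants may depend on $s$. In Sections A and B, $N\ge1$ is any real number.

### A. Solitons and radiation

Consider the Zakharov–Shabat system [17]
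$$
\phi_x=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix}\phi .
$$
Let $J(\lambda)$ be the matrix of the two Jost solutions analytic in the upper half-plane $\mathbb C_+$, with their exponentials removed. Then
$$
J=I+\frac{H}{2i\lambda}+O(\lambda^{-2}),\qquad H=\begin{pmatrix}\int_{-\infty}^x|u|^2&u\\ \bar u&\int_x^\infty|u|^2\end{pmatrix}.
$$
We use the scattering data of Satsuma and Yajima [16]. The zeros of $\det J$ in $\mathbb C_+$ are simple and lie at $\lambda_j=i\eta_j$, where $\eta_j=N+\frac12-j>0$ and $j=1,\dots,n$. At these points
$$
J(\lambda_j)\binom{1}{-\beta_j}=0,\qquad \beta_j=(-1)^je^{-2\eta_jx-2i\eta_j^2t}. \tag{S1}
$$
For real $\lambda$, the columns of $J$ are unit vectors whose inner product has modulus $|\sin\pi N|/\cosh\pi\lambda$.

Let $D$ be the reflectionless dressing matrix with the same kernels (S1) [17]:
$$
D(\lambda)=\prod_j\Big(I-\frac{2i\eta_j}{\lambda+i\eta_j}\Pi_j\Big),\qquad \det D=B=\prod_j\frac{\lambda-i\eta_j}{\lambda+i\eta_j}.
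$$
The $\Pi_j$ are orthogonal projections of rank one. Thus $D(\bar\lambda)^*=D(\lambda)^{-1}$, and $\|D\|\le1$ in $\mathbb C_+$. Also $D=I+\tilde H/(2i\lambda)+O(\lambda^{-2})$ with $\tilde H=4\sum\eta_j\Pi_j\ge0$. Write $\tilde u=\tilde H_{12}$ and $E=\sum\eta_j$, so that $2E=N^2-(N-n)^2$.

**Lemma 1.** *For all $x$ and $t$, $\|H-\tilde H\|\le\frac12+\frac1\pi$ and $|u-\tilde u|\le\frac14+\frac1\pi$.*

*Proof.* The kernels agree, so $R=JD^{-1}$ is analytic in $\mathbb C_+$. Cauchy's theorem gives ${\rm p.v.}\!\int_{\mathbb R}(R-I)=-\frac\pi2(H-\tilde H)$. On the real axis $\|R^*R-I\|\le\operatorname{sech}\pi\lambda$. Hence
$$
0\le\int_{\mathbb R}(R-I)^*(R-I)\le I+\pi(H-\tilde H).
$$
The trace of $H-\tilde H$ is $2(N-n)^2\le\frac12$. Its eigenvalues therefore lie in $[-\frac1\pi,\frac12+\frac1\pi]$, which gives both bounds. ∎

Since $\tilde H\ge0$ has trace $4E$, we have $|\tilde u|\le2E$. For half-integer $N$, $2E=N^2-\frac14$. If $s$ is an odd integer and $x=0$, all the $\beta_j$ coincide and have modulus one. Then all the $\Pi_j$ coincide and $|\tilde u|=2E$. Lemma 1 now proves Theorem 1(c) for $q=1$.

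### B. Upper bounds by differencing

Choose $|c|=1$ with $c\tilde u=|\tilde u|$, and set $v=(v_1,v_2)^T=\operatorname{adj}(D)(1,c)^T/\sqrt2$. Then $v_2=-\beta_jv_1$ at $\lambda_j$. The function $S=2v_1v_2/c$ satisfies $|S|\le|v|^2\le\|D\|^2$ and
$$
S=1+\frac{\mu}{2i\lambda}+O(\lambda^{-2}),\qquad\mu=4E-2|\tilde u|.
$$
Let $f$ be any rational function with this expansion, with no poles in $\overline{\mathbb C_+}$ and with zeros $z_k\in\mathbb C_+$. The Poisson–Jensen formula gives
$$
\mu=4\sum\operatorname{Im}z_k-\frac2\pi\int_{\mathbb R}\log|f|. \tag{S2}
$$
If also $|f|\le1$, averaging that formula over a semicircle gives Carleman's inequality
$$
\int_0^\pi\log\frac1{|f(\rho e^{i\theta})|}\sin\theta\,d\theta\le\frac{\pi\mu}{4\rho}. \tag{S3}
$$

We now difference the quadratic phases, as in Weyl's method. For integers $m\ge1$ and $p'$, put $\alpha=2\pi(ms-p')$. By (S1), $\beta_{j-m}=\gamma(\lambda_j)\beta_j$, where
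$$
\gamma(\lambda)=(-1)^{m+p'+mp'}e^{-2\pi ip'N-2mx-\alpha(\lambda+im/2)}. \tag{S4}
$$
Hence
$$
F(\lambda)=v_1(\lambda)v_2(\lambda+im)-\gamma(\lambda)v_1(\lambda+im)v_2(\lambda)
$$
vanishes at $\lambda_j$ for all $j>m$.

*Proof of Eq. (4).* Take $m=q$ and $p'=p$. Then $\gamma=-e^{-2\pi ipN-2qx}$ is constant and $|\gamma|\le1$. For $\gamma\ne1$, the function $f=2F/[c(1-\gamma)]$ has the same coefficient $\mu$ as $S$. The product formula for $D$ gives $|v'|\le N^2/(\operatorname{Re}\lambda)^2$ in $\mathbb C_+$. On the real axis, therefore,
$$
|f|\le1+\frac{2qN^2}{|1-\gamma|\lambda^2}.
$$
Since $\int\log(1+A^2/\lambda^2)\,d\lambda=2\pi A$, Eq. (S2) yields $\mu\ge4(E-qN)-4N\sqrt{2q/|1-\gamma|}$. With Lemma 1 this is Eq. (4). ∎

For large $N$ write $\lambda=N\Lambda$ and $\Lambda=k+iy$. Let
$$
G(\Lambda,\Lambda')=\log\Big|\frac{\Lambda-\bar\Lambda'}{\Lambda-\Lambda'}\Big|,\qquad W(\Lambda)=\int_0^1G(\Lambda,i\eta)\,d\eta .
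$$
Then $N^{-1}\log|B|\to-W$, and $W\sim y/|\Lambda|^2$ at infinity. The function $W+\pi|k|$ is harmonic in the strip $0<y<1$ and off the imaginary axis.

Limits of scaled logarithms are taken along subsequences, in $L^1_{\rm loc}$ and almost everywhere. They exist by the compactness theorem for subharmonic functions [18], because (S3) or $\det D=B$ prevents divergence to $-\infty$. An inequality between subharmonic functions that holds almost everywhere holds everywhere.

Let $U$ be the limit of $N^{-1}\log|S|$. Applying Fatou's lemma to (S3) on large semicircles, we obtain
$$
U\le-\varrho W\quad\Longrightarrow\quad\limsup|u|/N^2\le1-\varrho. \tag{S5}
$$

**Lemma 2.** *If $ms\ne p'$, then $\limsup_{N\to\infty}\max_x|u|/N^2\le|ms-p'|$.*

*Proof.* Take any sequence of points $x\ge0$. Along a subsequence, $N^{-1}\log|\gamma|\to L=-\alpha k-C$ with $C\in[0,\infty]$. A shift of $\lambda$ by $im$ does not change scaled limits, so the two terms of $F$ have the limits $U$ and $U+L$. These differ almost everywhere. Hence $N^{-1}\log|F|\to U+\max(L,0)$.

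Because of the zeros of $F$, the Riesz measure of this limit dominates arclength on the segment $[0,i]$. The Riesz measure of $\max(L,0)$ is either zero or $|\alpha|/2\pi$ times arclength on one vertical line. So the Riesz measure of $U$ dominates $1-|\alpha|/2\pi$ times arclength on the segment. As $U\le0$, this gives $U\le-(1-|\alpha|/2\pi)W$, and (S5) applies. ∎

For irrational $s$, the number $|ms-p'|$ can be made arbitrarily small. For $s=p/q$ it can be made equal to $1/q$. This proves Theorem 1(a) for irrational $s$, and the upper bound in Theorem 1(b). For half-integer $N$ and even $p$, Theorem 1(a) follows from Eq. (4).

### C. Periodic phases

From now on $N$ is a half-integer and $p$ is odd. At $x=0$ the $\beta_j$ are given by (3), up to a sign that we fix along a subsequence. They are even and $q$-periodic in $l=\eta_j$. The variable $\zeta=e^{2\pi\lambda/q}$ maps the eigenvalues onto the $q$th roots of unity.

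Call a polynomial vector $\mathbf f(\zeta)=(f_1,f_2)^T$ *admissible* if $f_2=-\beta f_1$ at these roots. Admissible vectors form a $\mathbb C[\zeta]$-module of codimension $q$. It has a reduced basis $\mathbf f^{(1)},\mathbf f^{(2)}$ with degrees $d_1\le d_2$, where $d_1+d_2=q$. The determinant of this basis is a nonzero multiple of $\zeta^q-1$.

We claim that $d_1=d:=\lfloor q/2\rfloor$. Choose $m,p'$ with $ms-p'=-1/q$, so that (S4) becomes $\gamma=\gamma_0\zeta$, and put $\omega=e^{2\pi im/q}$. Neither component of $\mathbf f=\mathbf f^{(1)}$ vanishes identically, since the other would then have $q$ zeros. The polynomial
$$
f_1(\zeta)f_2(\omega\zeta)-\gamma_0\zeta f_1(\omega\zeta)f_2(\zeta)
$$
is nonzero, because its two terms have different degrees. It vanishes at all $q$ roots, so $2d_1+1\ge q$, as claimed.

Put $V_i=\zeta^{-d_i/2}\mathbf f^{(i)}$, an entire function of $\lambda$. Then $DV_i/B$ is analytic in $\mathbb C_+$. For $|\operatorname{Re}\lambda|\ge1$, the determinant shows that $|V_i|\asymp e^{\pi d_i|\operatorname{Re}\lambda|/q}$ and that $V_1,V_2$ are uniformly transversal. Define $Y$ and $P_i$ by
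$$
\frac qN\log\|D\|\to-dW-Y,\qquad\frac qN\log\frac{|DV_i|}{|V_i|}\to-(q-d_i)W+P_i .
$$

**Lemma 3.** *The $P_i$ are subharmonic in the strip $0<y<1$ and off the imaginary axis. The function $Y$ is superharmonic in $\mathbb C_+$, and $0\le2Y\le(q-2d)W$.*

*Proof.* The first statement follows from
$$
P_i=\lim\frac qN\log|DV_i/B|-d_i(W+\pi|k|).
$$
By transversality, $-Y=\max_i[P_i-(q-d-d_i)W]$. Since $q-d-d_i\ge0$ and $W$ is superharmonic, $-Y$ is subharmonic in the strip. It is subharmonic off the segment $[0,i]$ by definition, and the single point $i$ is removable.

Now $-Y\le dW$, which tends to zero at the real axis and at infinity. The maximum principle gives $Y\ge0$. The last inequality follows from $\|D\|^2\ge|B|$. ∎

The lemma also holds along any sequence $x\to0$. One multiplies $V_i$ by $\operatorname{diag}(1,e^{2i\lambda x})$, which changes norms by factors $e^{o(N)}$.

If $q$ is even, then $2d=q$ and $|S|\le\|D\|^2$ gives $U\le-W$. By (S5), $u=o(N^2)$ along sequences $x\to0$. For $x$ bounded away from zero, Eq. (4) gives $u=O(N)$. This completes the proof of Theorem 1(a).

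### D. A difference equation

In the remaining sections $p$ and $q$ are odd, and $x=0$ unless stated otherwise. Set
$$
\mathcal A(\lambda)=D(\lambda+iq)D(\lambda)^{-1}.
$$
By periodicity of the kernels, $\mathcal A$ is regular at $\lambda_j$ for $j>q$. It also satisfies $\mathcal A(\lambda)^*=\mathcal A(\bar\lambda-iq)$. It therefore has at most $q$ simple poles in each half-plane, all imaginary and of modulus at most $N+q$.

On the real axis $\|\mathcal A\|\le1$. Removing the poles by Blaschke factors and applying the maximum principle, we see that $\mathcal A$ is bounded, uniformly in large $N$, on $|\Lambda|\ge3$ and on compact subsets of $\{k\ne0,\ y>0\}$. The same holds for $\mathcal A^{-1}$, because $\det\mathcal A=B(\lambda+iq)/B(\lambda)$ telescopes.

For $|\lambda|>N$ put $\hat D=B^{-1/2}D$, and let $H_0=\tilde H-2E\,I$. By Lemma 1 and the evenness of $u$,
$$
H_0=\begin{pmatrix}0&u\\\bar u&0\end{pmatrix}+O(1).
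$$
Cauchy's estimates for the Laurent series of $\mathcal A$ give, for $|\lambda|\ge4N$,
$$
\hat D(\lambda+iq)=\Big[I-\frac{qH_0}{2\lambda^2}+O\Big(\frac{N^3}{|\lambda|^3}\Big)\Big]\hat D(\lambda).
$$
Iterate this relation towards $i\infty$, where $\hat D\to I$. Taking norms gives
$$
\log\|\hat D\|\le\frac{\|H_0\|}{2\operatorname{Im}\lambda}+O\Big(\frac{N^3}{(\operatorname{Im}\lambda)^2}\Big),\qquad\operatorname{Im}\lambda\ge4N. \tag{S6}
$$
The matrix $e^{H_0/(2i\lambda)}$ obeys the same relation. For fixed $c_0>0$, both matrices and their inverses are bounded on $|\lambda|\ge c_0N^2$. Summing the errors gives
$$
\hat D=e^{H_0/(2i\lambda)}+O(N^{-1}),\qquad|\lambda|\ge c_0N^2. \tag{S7}
$$
This is obtained first in $\overline{\mathbb C_+}$, and then everywhere by reflection.

### E. Lower bound for odd $q\ge3$

Pass to a subsequence along which $|u(0,t)|/N^2\to h$. By (S6), $W-2Y\le qh/y+O(y^{-2})$ for large $y$. Suppose that $Y\le G\nu$ for $y>1$, where $G\nu$ is the Green potential of a compactly supported measure $\nu$ of mass $a$ on the line $y=1$. Since $W\sim1/y$ and $G\nu\sim2a/y$ at fixed $k$, it follows that
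$$
qh\ge1-4a. \tag{S8}
$$
We shall find such a measure with $a=0.249$.

**Step 1: two test vectors.** Because $\beta$ is even in $l$, the vector $\zeta^d\mathbf f^{(1)}(1/\zeta)$ is admissible. As $d_1<d_2$, it is a constant multiple of $\mathbf f^{(1)}$. Hence the direction of $V_1$ tends to the same unit vector $e$ as $k\to\pm\infty$. The angle between $V_1$ and $e$ is comparable to $e^{-2\pi r|\operatorname{Re}\lambda|/q}$ for some integer $r\ge1$, or else it vanishes identically and we put $r=\infty$.

Write $P_-=P_1$, and define $P_+$ by $\frac qN\log|De|\to-(d+1)W+P_+$. This function is subharmonic off the segment $[0,i]$. Comparison with the singular values of $D$ gives
$$
Y\le P_\pm\le W-Y.
$$
Put $Q=W-Y-2\pi r|k|$. The estimate on the angle gives, for $k\neq0$,
$$
\max(P_+,Q)=\max(P_-,Q),\qquad\max(P_+,P_-)\ge Q. \tag{S9}
$$
The first relation is the triangle inequality. The second follows by expanding an arbitrary vector in the basis $e,V_1$.

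**Step 2: gluing.** *If $G\nu$ is continuous and $G\nu\ge Q$ on the line $y=1$, $k\neq0$, then $P_-\le G\nu$ for $y<1$ and $P_+\le G\nu$ for $y>1$.*

To prove this, fix $\epsilon>0$. Near each point of the line other than $i$ we have $Q<G\nu+\epsilon$, by upper semicontinuity. By (S9), the two functions $\max(P_\pm-G\nu,\epsilon)$ coincide there. They join to a bounded subharmonic function on $\mathbb C_+\setminus\{i\}$, with boundary value $\epsilon$ because $P_\pm\le W$. This function is therefore at most $\epsilon$.

Since $Y\le P_+$, any such $\nu$ can be used in (S8). For $q=3$ the phases (3) agree for all $l$ not divisible by 3. Then $\mathbf f^{(1)}=(\zeta-1)e$ and $r=\infty$, so we may take $\nu=0$. This gives $h\ge1/3$ and completes Theorem 1(c).

**Step 3: explicit measures.** Direct integration gives
$$
W(iy)=(1+y)\log(1+y)+(y-1)\log|y-1|-2y\log y,
$$
$$
\partial_kW=\arctan\frac{y+1}k+\arctan\frac{y-1}k-2\arctan\frac yk\qquad(k>0).
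$$
It follows that $W(k+i)$ decreases with $|k|$ and that
$$
W(k+i)\le\log4-\tfrac\pi2|k|+\tfrac34k^2. \tag{S10}
$$
Let $\mathcal R$ be the rectangle $|k|\le0.07$, $0.8\le y\le1.2$. The function $W(iy)$ decreases on $[0.8,1.2]$, with $W(0.8i)>1.73$, $W(i)=\log4$ and $W(1.2i)>0.975$. Also $\partial_kW\ge-\pi$ for $k>0$, and $\partial_kW\ge-\pi/2$ when $y\ge1$. Hence $W\ge0.86$ on $\mathcal R$, and $W\ge1.5$ on its lower side.

Let $\nu_{a,b}$ be $a$ times the average, over $0<\rho<b$, of the arcsine distributions on $[-\rho,\rho]+i$. This is Ullman's measure [19], and its potential is continuous. On the line $y=1$ we have $G\ge\log(2/|k-k'|)$. The logarithmic potential of an arcsine distribution is $\log(2/\rho)$ on its support and $\log(2/\rho)-\operatorname{arcosh}(|k|/\rho)$ outside. Averaging gives
$$
G\nu_{a,b}(k+i)\ge a\Big(1+\log\frac4b\Big)-\frac{\pi a}{2b}|k|. \tag{S11}
$$
By symmetry and the concavity of the logarithm, also $G\nu_{a,b}(k+i)\ge a\log(2/|k|)$ for $|k|\ge b$.

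If $r\ge2$, take $a=0.249$ and $b=a/8$. Then (S11) is at least $1.45-4\pi|k|\ge Q$, and we are done.

Assume from now on that $r=1$, and take $b=a/5$ with $0.249\le a\le0.27$. For $|k|\ge0.08$ the condition $G\nu\ge Q$ holds. Indeed, $0.249\log(2/|k|)+2\pi|k|$ increases on this range and exceeds $1.30$, while $W(k+i)<1.27$. For $|k|\le0.08$, by (S10) and (S11), it suffices that
$$
a\Big(1+\log\frac{20}a\Big)+Y(k+i)\ge1.392. \tag{S12}
$$
For $a=0.27$ the first term exceeds $1.43$. Step 2 then gives
$$
P_-(k+0.8i)\le0.27\log9<0.6. \tag{S13}
$$
For $a=0.249$ the first term exceeds $1.341$. It therefore remains only to prove
$$
Y(k+i)\ge0.052\qquad\text{for }|k|\le0.08. \tag{S14}
$$

**Step 4: transport along vertical lines.** Put $\Delta=W-Y-P_-$. *For almost every $k\ne0$ and all $y_1<y_2$,*
$$
\Delta(k+iy_2)\ge\min\Big\{\Delta(k+iy_1),\ \min_{y_1\le y\le y_2}(W-2Y)(k+iy)\Big\}. \tag{S15}
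$$

Let $\varsigma_1\ge\varsigma_2$ be the singular values of $D$. Let $\theta$ be the angle between $V_1$ and the direction most contracted by $D$. Then
$$
\frac{|DV_1|}{\varsigma_1|V_1|}\asymp\sin\theta+\frac{\varsigma_2}{\varsigma_1}.
$$
The scaled logarithm of the left side tends to $-\Delta$, and that of $\varsigma_2/\varsigma_1$ tends to $-(W-2Y)$. Under $\lambda\to\lambda+iq$, the direction of $V_1$ is unchanged. The most contracted direction turns by $O(\varsigma_2/\varsigma_1)$, because $\mathcal A^{\pm1}$ is bounded. Summing over $O(N)$ steps gives (S15), provided the limits are uniform along these steps.

This uniformity can be arranged. Boundedness of $\mathcal A^{\pm1}$ makes the scaled logarithms uniformly Lipschitz along progressions of step $iq$, and makes their limits Lipschitz in $y$. Along a subsequence they converge in $L^1$ on almost every vertical segment. Averaging over the starting point gives, for each $N$, a progression on which the mean error tends to zero. The Lipschitz bound then makes the convergence uniform.

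**Step 5: proof of (S14).** Suppose that $Y(\Lambda_*)<0.052$ at a point $\Lambda_*=k_*+i$ with $|k_*|\le0.08$. By Lemma 3, $Y$ is a Green potential. We claim that the mean of $\sup_{0.8\le y\le1.2}Y(k+iy)$ over any interval of length $0.01$ in $[-0.07,0.07]$ is at most $3.8\,Y(\Lambda_*)$.

It suffices to check this for the kernel $G(\cdot,\Lambda')$. We have $G=g(\delta)$, where $\delta$ is the hyperbolic distance and $g(\delta)=\log\coth(\delta/2)$. The function $g$ is log-convex, being a positive sum of exponentials. Every point of $\mathcal R$ lies within hyperbolic distance $0.28$ of $\Lambda_*$. There are two cases.

- If $\Lambda'$ is at distance at least $0.29$ from $\Lambda_*$, log-convexity bounds $G(\Lambda,\Lambda')/G(\Lambda_*,\Lambda')$ on $\mathcal R$ by $g(0.01)/g(0.29)<2.8$.
- Otherwise $G(\Lambda_*,\Lambda')>1.93$, $\operatorname{Im}\Lambda'<1.34$ and $|k-k'|<0.45$ on $\mathcal R$, where $k'=\operatorname{Re}\Lambda'$. Thus $G(\Lambda,\Lambda')\le\log(2.6/|k-k'|)$. Its mean is at most $1+\log520<7.26<3.8\times1.93$.

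This proves the claim. Since $3.8\times0.052<0.2$, we can choose three vertical segments of $\mathcal R$ on which $Y<0.2$ and (S15) holds, with abscissae
$$
k_-\in(-0.07,-0.06),\qquad k_0\in(-0.005,0.005),\qquad k_+\in(0.06,0.07).
$$
On each of them $W-2Y>0.46$. At its lower end, (S13) gives $\Delta>1.5-0.2-0.6=0.7$. By (S15), $\Delta>0.46>2\pi|k|$ on the whole segment, which means $P_-<Q$. Equation (S9) then forces $P_+=Q$, that is,
$$
P_+-W=-Y-2\pi|k|\qquad\text{on all three segments.}
$$

The function $P_+-W$ is subharmonic and nonpositive for $y>1$. For $0.06\le|k|\le0.07$ we have $\frac14\cosh5\pi k\le2\pi|k|$. The maximum principle on the rectangle $k_-<k<k_+$, $1<y<1.2$ therefore gives
$$
P_+-W\le-\tfrac14\cosh(5\pi k)\sin\big(5\pi(y-1)\big).
$$
At $k_0+1.1i$ this says $Y+2\pi|k_0|\ge0.25$. But there $Y+2\pi|k_0|<0.2+0.032$, a contradiction.

Thus (S14) holds, and (S8) gives $qh\ge1-4\times0.249=1/250$. This completes the proof of Theorem 1. ∎

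### F. Proof of Theorem 2

We use the normalization of the robust inverse scattering transform [20]. Let $t_s=\pi s/2$, and let $D_0$ be the dressing matrix at $(0,t_s)$. Put $\kappa=|u(0,t_s)|/4$, so that $\kappa\asymp N^2$ by Theorem 1. After multiplying $u$ by a constant phase, which conjugates $D$ by a constant diagonal matrix, we may assume $u(0,t_s)>0$. Set
$$
\Theta=\lambda x+\lambda^2(t-t_s)=\chi X+\chi^2T,\qquad \chi=\lambda/\kappa .
$$

The matrix $D(\lambda;x,t)e^{-i\Theta\sigma_3}D_0^{-1}$ is entire. Its poles at $\lambda_j$ cancel by (S1), and those at $\bar\lambda_j$ cancel by reflection. Define
$$
\mathcal M_N=\begin{cases}\hat D(\lambda;x,t),&|\chi|>1,\\ D(\lambda;x,t)\,e^{-i\Theta\sigma_3}D_0^{-1}e^{i\Theta\sigma_3},&|\chi|<1.\end{cases}
$$
This matrix is analytic off the unit circle, tends to $I$ at infinity, and has the jump $e^{-i\Theta\sigma_3}\hat D_0e^{i\Theta\sigma_3}$. By (S7), $\hat D_0=e^{-2i\sigma_1/\chi}+O(N^{-1})$ on the circle. So for bounded $X$ and $T$, the jump agrees with that of Eq. (2) up to $O(N^{-1})$.

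Since $\mathcal M^{\pm1}$ is bounded, $\mathcal M_N\mathcal M^{-1}$ solves a small-norm problem with jump $I+O(N^{-1})$. Comparing the coefficients of $\chi^{-1}$ gives $\tilde u=\kappa[\Psi(X,T)+O(N^{-1})]$. Lemma 1 and division by $N$ give Theorem 2. ∎

---

## References

[1] D. H. Peregrine, J. Austral. Math. Soc. B **25**, 16 (1983).

[2] B. Kibler *et al.*, Nat. Phys. **6**, 790 (2010).

[3] M. Bertola and A. Tovbis, Comm. Pure Appl. Math. **66**, 678 (2013).

[4] A. Tikan *et al.*, Phys. Rev. Lett. **119**, 033901 (2017); arXiv:1701.08527.

[5] S. Kamvissis, K. D. T.-R. McLaughlin and P. D. Miller, *Semiclassical Soliton Ensembles for the Focusing Nonlinear Schrödinger Equation* (Princeton, 2003).

[6] G. D. Lyng and P. D. Miller, Comm. Pure Appl. Math. **60**, 951 (2007).

[7] D. Bilman, L. Ling and P. D. Miller, Duke Math. J. **169**, 671 (2020).

[8] B. I. Suleimanov, JETP Lett. **106**, 400 (2017).

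[9] D. Bilman and R. Buckingham, J. Nonlinear Sci. **29**, 2185 (2019).

[10] A. Gkogkou, G. Mazzuca and K. D. T.-R. McLaughlin, arXiv:2602.05101.

[11] M. Girotti, T. Grava, R. Jenkins, G. Mazzuca, K. McLaughlin and M. Yattselev, Nonlinearity **38**, 115003 (2025).

[12] G. Ducrozet, A. V. Slunyaev and Y. A. Stepanyants, Phys. Fluids **33**, 066606 (2021).

[13] R. J. Buckingham, R. M. Jenkins and P. D. Miller, arXiv:2507.01393.

[14] D. Bilman and P. D. Miller, J. Nonlinear Waves **1**, e19 (2025), Theorem 1.9.

[15] I. Sh. Averbukh and N. F. Perelman, Phys. Lett. A **139**, 449 (1989); M. V. Berry and S. Klein, J. Mod. Opt. **43**, 2139 (1996).

[16] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[17] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

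[18] L. Hörmander, *Notions of Convexity* (Birkhäuser, 1994), Sec. 3.2.

[19] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997), Sec. IV.5.

[20] D. Bilman and P. D. Miller, Comm. Pure Appl. Math. **72**, 1722 (2019).
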